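\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}} \def\F{\mathbb{F}}
\def\what{\widehat} \def\ol{\overline} \def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Mod 2 homology, fiberedness and the Thurston norm]{Mod 2 homology of finite covers, fiberedness and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boileau and Friedl proved that regular isomorphisms between profinite completions of aspherical 3-manifold groups preserve the Thurston norm and the fibered classes. We give a short proof, which reads off both from the ordinary mod 2 first Betti numbers of finite covers. It starts from the virtual fibering theorem, and it uses neither goodness, nor subgroup separability, nor the detection theorems for twisted Alexander polynomials.
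\end{abstract}

\maketitle

\section{Introduction}

How much of the topology of a 3-manifold $N$ can be seen in the profinite completion $\what{\pi_1(N)}$? This paper concerns the answer that Boileau and Friedl \cite{BF15} gave for the Thurston norm and for fibrations over the circle.

We begin with the terminology. For a compact surface $S$, let $\chi_-(S)$ be the sum of $-\chi$ over the components of negative Euler characteristic. The \emph{Thurston norm} $x_N(\phi)$ of $\phi\in H^1(N;\Z)$ is the least value of $\chi_-$ on a properly embedded oriented surface dual to $\phi$. It extends to a seminorm on $H^1(N;\R)$ \cite{Th86}. A real class is \emph{fibered} if it contains a closed 1-form which is nonsingular on $N$ and on $\partial N$. For an integral class this means that it is induced by a fibration $N\to S^1$ \cite{Ti70}. Following \cite{BF15}, an isomorphism $f\colon\what{\pi_1(N_1)}\to\what{\pi_1(N_2)}$ is \emph{regular} if its abelianization is the completion of an isomorphism $H_1(N_1;\Z)\to H_1(N_2;\Z)$. We write $f^*$ for the dual of the latter.

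\begin{theorem}[Boileau--Friedl]\label{mainthm}
Let $f\colon\what{\pi_1(N_1)}\to\what{\pi_1(N_2)}$ be a regular isomorphism, where $N_1$ and $N_2$ are aspherical 3-manifolds with empty or toroidal boundary. Then every $\phi\in H^1(N_2;\R)$ satisfies $x_{N_1}(f^*\phi)=x_{N_2}(\phi)$, and $f^*\phi$ is fibered exactly when $\phi$ is.
\end{theorem}

The original proof uses the goodness of 3-manifold groups to compare twisted Alexander polynomials. It then quotes three theorems about these polynomials: they bound the Thurston norm \cite{FK06}, they detect it \cite{FV15,FN15}, and they detect fiberedness \cite{FV13}. The second rests on the virtual fibering theorem and on a construction of characters for graph manifolds \cite{Na16}. The third rests on subgroup separability for the pieces of the JSJ decomposition.

Later work has concentrated on the regularity hypothesis. Jaikin-Zapirain \cite{JZ20} showed without it that being fibered is a profinite property. For hyperbolic manifolds Liu \cite{Li23} proved the correspondence of norms and fibered classes without it, and regularity is now known to be automatic \cite{Ha26,Xu26}. These developments also depend on the detection theorems, see the account in \cite{HK22}.

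Our proof uses two numbers attached to a non-zero class $\phi\in H^1(N;\Z)$. Consider the mod 2 first homology of the infinite cyclic cover defined by $\phi$. We write $\beta(N,\phi)$ for its dimension, and $\tau(N,\phi)$ for the dimension of its torsion submodule over the Laurent polynomial ring. Both are determined by the first Betti numbers of the finite cyclic covers, so Theorem~\ref{mainthm} follows quickly from the next result.

\begin{theorem}\label{thm:detect}
Let $N$ be an aspherical 3-manifold and let $\phi\in H^1(N;\Z)$ be non-zero.
\begin{enumerate}
\item With $M$ ranging over the finite covers of $N$, and $M'$ over those of $M$,
\[ x_N(\phi)=\inf_{M}\,\sup_{M'}\,\frac{\tau(M',\phi)}{[M':N]}.\]
\item The class $\phi$ is fibered if and only if $x_M(\phi)\le\beta(M,\phi)<\infty$ for every finite cover $M$ of $N$.
\end{enumerate}
\end{theorem}

We prove this directly. Apart from classical 3-manifold topology and residual finiteness, the only input is the virtual fibering theorem. Thus we still rely on the work of Agol and Wise, but only through a statement that the original proof also needs. There are two sources of savings. First, part (1) is asymptotic and ignores the free part of the homology. This lets us discard all error terms, and it makes graph manifolds easy. Second, away from closed graph manifolds, one $\Z^2$-cover proves both parts. Its cyclic quotients of odd order exhibit the norm, and those of order divisible by a high power of 2 exhibit the failure to fiber.

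Several steps have earlier sources. Boileau and Friedl \cite{BF15} already recover degrees of Alexander polynomials from finite cyclic covers. Lemma~\ref{lem:surface} is an argument in the style of Milnor \cite{Mi68}, and it is close to the bounds of McMullen \cite{Mc02} and Turaev \cite{Tu02}. Equation \eqref{equ:width} is a version of McMullen's equality of the Alexander and Thurston norms on fibered classes. Specializing a multivariable polynomial at generic roots of unity is the idea of Friedl and Vidussi \cite{FV15}, and reducing a leading coefficient to zero to obtain a drop in degree appears in \cite{FK06}. The description of classes on graph manifolds is that of Eisenbud and Neumann \cite{EN85}. Part (2) of Theorem~\ref{thm:detect} is weaker than the vanishing theorem of \cite{FV13} and resembles the criterion of \cite{FV11}. To our knowledge, what is new is the formula in (1) and the derivation of (2) from virtual fibering.

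Section~\ref{section:prelim} collects what we need about profinite completions. Theorem~\ref{thm:detect} is proved in Section~\ref{section:cyclic}, and Theorem~\ref{mainthm} in Section~\ref{section:mainthm}.

\subsection*{Convention.}
A 3-manifold is compact, connected and orientable, and its boundary is a possibly empty union of tori. Finite covers are connected, and a class and its pull-backs carry the same name. Homology and Betti numbers are taken over the algebraic closure $\F$ of $\F_2$ unless other coefficients are shown. The Betti numbers are then the same as over $\F_2$, and every invertible matrix over $\F$ has finite order.

\section{The profinite completion of a group}\label{section:prelim}

Let $\pi$ be a finitely generated group. Taking closures is a bijection from the finite-index subgroups $G\subset\pi$ to the open subgroups of $\what\pi$. It preserves indices and inclusions, and the closure of $G$ is $\what G$ \cite[Section~3.2]{RZ10}. An isomorphism $f\colon\what{\pi_1}\to\what{\pi_2}$ between two such completions is continuous \cite{NS07}. It therefore \emph{matches} the finite-index subgroups of $\pi_1$ with those of $\pi_2$. Matched subgroups have isomorphic completions, hence the same number of homomorphisms to $\Z/2$, hence the same $b_1$.

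We say that non-zero homomorphisms $\phi_i\colon\pi_i\to\Z$, $i=1,2$, \emph{correspond} under $f$ if $\what{\phi_2}\circ f=\mu\,\what{\phi_1}$ for some unit $\mu\in\what\Z$. Their restrictions to matched subgroups then correspond as well.

\begin{lemma}\label{lem:correspond}
If $\phi_1$ and $\phi_2$ correspond, then $\phi_i=k\psi_i$ for one integer $k\ge1$ and corresponding epimorphisms $\psi_i\colon\pi_i\to\Z$. For each $n\geq 1$ the subgroups $\psi_1^{-1}(n\Z)$ and $\psi_2^{-1}(n\Z)$ are matched.
\end{lemma}

\begin{proof}
The maps $\what{\phi_1}$ and $\what{\phi_2}$ have the same image $k\what\Z$, and we may divide by $k$ because $\what\Z$ is torsion-free. The closure of $\psi_i^{-1}(n\Z)$ is the preimage of $n\what\Z$ under $\what{\psi_i}$.
\end{proof}

\section{Infinite cyclic covers, fiberedness and the Thurston norm}\label{section:cyclic}

\subsection{The definition of $\beta$ and $\tau$}

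Represent a non-zero $\phi\in H^1(N;\Z)$ by a map $N\to\R/\Z$, and let $N_\phi\to N$ be the pull-back of the cover $\R\to\R/\Z$. The deck transformation $t$ makes $H_1(N_\phi)$ a finitely generated module over the principal ideal domain $\F[t^{\pm1}]$. Thus
\[ H_1(N_\phi)\cong\F[t^{\pm1}]^r\oplus T\quad\text{with }\dim T<\infty.\]
We set $\beta(N,\phi)=\dim H_1(N_\phi)$ and $\tau(N,\phi)=\dim T$. The torsion submodule $T$ contains every finite-dimensional $t$-invariant subspace, and some positive power of $t$ acts trivially on it. For $k\geq 1$ the space $N_{k\phi}$ consists of $k$ copies of $N_\phi$, so replacing $\phi$ by $k\phi$ multiplies $\beta$ and $\tau$ by $k$.

If $X\to Y$ is a connected infinite cyclic cover with generating deck transformation $s$, we have the natural Wang sequence
\begin{equation}\label{equ:wang}
0\to H_1(X)/(s-1)H_1(X)\to H_1(Y)\to\F\to0.
\end{equation}

\subsection{Background on 3-manifolds}

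Here is everything we quote about an aspherical 3-manifold $N$. We count Seifert manifolds and Sol-manifolds as graph manifolds.

\begin{itemize}
\item[(F1)] (Thurston \cite{Th86}.) A fiber minimizes $\chi_-$ in its class. If $x_N\not\equiv0$, write $x_N$ as the maximum of a minimal family of linear forms $\ell_i$. The family is finite, and the fibered classes are a union of some of the disjoint open convex cones $C_i=\{\ell_i>\ell_j\text{ for all }j\ne i\}$, called the \emph{fibered cones}. Note that $\ol{C_i}=\{x_N=\ell_i\}$.

If $x_N\equiv0$, then either all non-zero classes are fibered or none is. (A fiber would be a disk, an annulus or a torus. Then $H^1(N;\R)$ has dimension one, or $N$ is $T^2\times I$ or a circle bundle over $T^2$, and the claim is clear.)
\item[(F2)] (Gabai \cite[Corollary~6.13]{Ga83}.) For a finite cover $M$ and $\phi\in H^1(N;\R)$ we have $x_M(\phi)=[M:N]\,x_N(\phi)$.
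\item[(F3)] (Stallings \cite{St62}.) A non-zero integral class is fibered if and only if its kernel is finitely generated. So a non-fibered integral class remains non-fibered in finite covers.
\item[(F4)] (Hempel \cite{He87} and geometrization.) The group $\pi_1(N)$ is residually finite.
\item[(F5)] If $N$ is a closed graph manifold, then some finite cover is a torus bundle, or is cut by a possibly empty family of incompressible tori into principal circle bundles over orientable surfaces of genus at least two. This is standard for geometric $N$. For the other cases see \cite[Lemma~2.1]{KL98} or \cite[Section~3]{DW12}.
\item[(F6)] (Virtual fibering.) If $N$ is not a closed graph manifold, then each non-zero class in $H^1(N;\Q)$ becomes a limit of fibered classes in some finite cover. This is \cite[Theorem~5.1]{Ag08} combined with \cite{Ag13,Wi21,PW14,PW18}, see \cite{AFW15}.
\end{itemize}

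\subsection{The upper bound for $\tau$}

\begin{lemma}\label{lem:surface}
If $S$ is a properly embedded surface dual to $\phi\neq 0$, then $\tau(N,\phi)\le b_1(S)$.
\end{lemma}

\begin{proof}
Choose $g\colon N\to\R/\Z$ representing $\phi$ with $S$ as the regular level set $g^{-1}(0)$. The zero set of the lift $N_\phi\to\R$ is a copy of $S$, and it divides $N_\phi$ into two halves. A class in $T$ is fixed by a power of $t$, so by translating a cycle far enough we can represent it in either half. By the Mayer--Vietoris sequence it comes from $H_1(S)$.
\end{proof}

\begin{lemma}\label{lem:unwrap}
Let $Y$ be a compact submanifold of an aspherical 3-manifold $N$ such that the group of each component has infinite image in $\pi_1(N)$. Given $\eps>0$ there is a finite cover $M$ of $N$ such that, in every finite cover $M'$ of $M$, the preimage of $Y$ has at most $\eps[M':N]$ components.
\end{lemma}

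\begin{proof}
By (F4) there is a finite quotient of $\pi_1(N)$ in which each of these groups has image of order at least $b_0(Y)/\eps$. Let $M$ be the associated regular cover. Each component of the preimage of $Y$ in $M'$ then covers its image with degree at least $b_0(Y)/\eps$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $N$ be aspherical, let $\phi\in H^1(N;\Z)$ be non-zero and let $\eps>0$. There is a finite cover $M$ such that $\tau(M',\phi)\le[M':N]\,(x_N(\phi)+2\eps)$ for all finite covers $M'$ of $M$.
\end{proposition}

\begin{proof}
Take a norm-minimizing surface $S$ dual to $\phi$. After compressing, the Loop Theorem shows that its components are $\pi_1$-injective. Apply Lemma~\ref{lem:unwrap} to the union $Y$ of the components other than spheres and disks. If $S'$ and $Y'$ are the preimages in $M'$, then
\[\tau(M',\phi)\le b_1(S')=b_1(Y')\le-\chi(Y')+2b_0(Y')\le[M':N]\,(x_N(\phi)+2\eps).\qedhere\]
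\end{proof}

\subsection{Non-fibered classes}

The main step is the following proposition.

\begin{proposition}\label{prop:main}
Let $N$ be aspherical and let $\phi\in H^1(N;\Z)$ be non-zero and non-fibered. With $M$ ranging over the finite covers of $N$, the following hold:
\begin{enumerate}
\item[(A)] $\sup_M\tau(M,\phi)/[M:N]\ge x_N(\phi)$.
\item[(B)] Some $M$ satisfies $\beta(M,\phi)=\infty$ or $\beta(M,\phi)<x_M(\phi)$.
\end{enumerate}
\end{proposition}

By (F2) and (F3) we are free to replace $N$ by a finite cover, and we may also rescale $\phi$. We first treat the case in which no finite cover of $N$ is a closed graph manifold. Here (F6) applies to every finite cover, and using it twice places $\phi$ between two fibered cones.

\begin{lemma}\label{lem:corner}
In this case, after passing to a finite cover, there is a class $\psi\in H^1(N;\Q)$ such that $\phi+\eps\psi$ is fibered for $0<|\eps|\le1$, and such that $\eps\mapsto x_N(\phi+\eps\psi)$ is not affine on any neighborhood of $0$.
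\end{lemma}

\begin{proof}
We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $x_N$ is affine on a segment, and an interior point of the segment lies in $\ol{C_i}$, then the whole segment lies in $\ol{C_i}$.
\end{itemize}
Indeed, $x_N-\ell_i$ is affine and non-negative on the segment, and it vanishes at an interior point.

By (F6) we may assume that $\phi$ is a limit of fibered classes. Since $\phi$ is not fibered, (F1) shows that $x_N\not\equiv0$ and that $\phi$ lies in the closure of a fibered cone. Choose a rational $\psi$ with $\phi+\psi$ in this cone, so that the segment $(\phi,\phi+\psi]$ consists of fibered classes. Scale $\psi$ down until $x_N$ is affine on $[\phi-2\psi,\phi]$ and $\phi-\psi\ne0$.

Now pass to a further cover, in which $\phi-\psi$ lies in the closure of a fibered cone $C_-$. By (F2) the norm is still affine on $[\phi-2\psi,\phi]$, so $(*)$ gives $\phi\in\ol{C_-}$. The connected set $(\phi,\phi+\psi]$ still consists of fibered classes. Hence it lies in one fibered cone $C_+$, and $\phi\in\ol{C_+}$. After a small rational perturbation of $\psi$ we have $\phi\pm\psi\in C_\pm$. By convexity $\phi\pm\eps\psi\in C_\pm$ for $0<\eps\le1$.

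If the norm were affine on such a segment $[\phi-\eps\psi,\phi+\eps\psi]$, then by $(*)$ the segment would lie in $\ol{C_+}$. As one endpoint is in $C_+$, the midpoint $\phi$ would be in $C_+$ too. But $\phi$ is not fibered.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} when no finite cover is a closed graph manifold]
Take $\psi$ as in Lemma~\ref{lem:corner}, and rescale both classes so that $\phi$ is primitive. They are linearly independent, since no multiple of $\phi$ is fibered. So the image $H$ of $(\phi,\psi)\colon\pi_1(N)\to\Q^2$ is isomorphic to $\Z^2$. Let $X\to N$ be the cover with deck group $H$, and consider the $\F[H]$-module $A=H_1(X)$.

\smallskip
\emph{Step 1: a square presentation.}
Let $\theta\colon H\to\Z$ be an epimorphism which is a fibered class, with fiber $F$. Choose a basis $u,v$ of $H$ with $\theta(u)=0$ and $\theta(v)=1$. Then $X\cong\widetilde F\times\R$, where $\widetilde F$ is a connected infinite cyclic cover of $F$ with deck group $\langle u\rangle$. We have $H_0(\widetilde F)=\F$ and $H_2(\widetilde F)=0$. Counting Euler characteristics, we see that $A$ is a finitely generated $\F[u^{\pm1}]$-module of rank $-\chi(F)=x_N(\theta)$.

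The $\F[u^{\pm1}]$-torsion submodule $E$ of $A$ is the largest finite-dimensional $\F[H]$-submodule, so it does not depend on $\theta$. The quotient $B=A/E$ is free of rank $x_N(\theta)$ over $\F[u^{\pm1}]$, and $v$ acts on it by an invertible matrix $\Phi(u)$. Hence the square matrix $vI-\Phi(u)$ presents $B$ over $\F[H]$. Its determinant $\Delta$ generates the zeroth Fitting ideal of $B$. So $\Delta$ is also independent of $\theta$, up to multiplication by a monomial.

For $\eta\in\Hom(H,\R)$ let $w(\eta)$ be the difference between the maximum and the minimum of $\eta$ on the support of $\Delta$. As a polynomial in $v$, the determinant of $vI-\Phi(u)$ has degree $x_N(\theta)$ and non-zero constant term. Thus $w(\theta)=x_N(\theta)$ for every $\theta$ as above. By homogeneity and continuity,
\begin{equation}\label{equ:width}
w(\phi+\eps\psi)=x_N(\phi+\eps\psi)\quad\text{for all sufficiently small }|\eps|.
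\end{equation}

\smallskip
\emph{Step 2: specializing one variable.}
Choose a basis $s,t$ of $H$ with $\phi(s)=0$ and $\phi(t)=1$, and put $n=x_N(\phi)$. By \eqref{equ:width} we may write
\[\Delta=c_0(s)+c_1(s)\,t+\dots+c_n(s)\,t^n\quad\text{with }c_0c_n\ne0.\]
If $c_0$ and $c_n$ were monomials, then $w$ would be linear near $\phi$. This is excluded by \eqref{equ:width} and Lemma~\ref{lem:corner}. Hence the finite set $Z$ of zeros of $c_0c_n$ in $\F^\times$ is not empty.

For $\zeta\in\F^\times$ put $d(\zeta)=\dim B/(s-\zeta)B$. This quotient has a square presentation matrix over $\F[t^{\pm1}]$ with determinant $\Delta(\zeta,t)$. So $d(\zeta)$ is the difference of the extreme exponents of $\Delta(\zeta,t)$, or $\infty$ if this polynomial is zero. Therefore
\[ d(\zeta)=n\ \text{ if }\zeta\notin Z,\qquad d(\zeta)<n\ \text{ or }\ d(\zeta)=\infty\ \text{ if }\zeta\in Z.\]

Consider the $m$-fold cover $M_m=X/\langle s^m,t\rangle$ of $N$. Its infinite cyclic cover $(M_m)_\phi$ is $X/\langle s^m\rangle$. By \eqref{equ:wang},
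\begin{equation}\label{equ:sub}
A/(s^m-1)A\ \text{ is a $t$-invariant subspace of codimension one in }H_1((M_m)_\phi).
\end{equation}

\smallskip
\emph{Step 3: proof of} (A).
Let $m$ be odd. Then $s^m-1$ has $m$ distinct roots $\zeta$, and $A/(s^m-1)A$ is the direct sum of the modules $A/(s-\zeta)A$. For $\zeta\notin Z$ such a summand has dimension between $n$ and $n+\dim E$. In particular it is torsion. So \eqref{equ:sub} gives $\tau(M_m,\phi)\ge(m-|Z|)\,n$, and we let $m\to\infty$.

\smallskip
\emph{Step 4: proof of} (B).
If $d(\zeta)=\infty$ for some $\zeta$, take $m$ to be the order of $\zeta$. Then $\beta(M_m,\phi)=\infty$ by \eqref{equ:sub}. Otherwise $d\le n$ everywhere. Pick $\zeta_0\in Z$, and let $m$ be $2^k$ times the order of $\zeta_0$. As we are in characteristic two, $s-\zeta_0$ occurs $2^k$ times among the $m$ linear factors of $s^m-1$. For any polynomials $p,q$ we have $\dim B/pqB\le\dim B/pB+\dim B/qB$. Hence $\dim B/(s^m-1)B\le mn-2^k$, and by \eqref{equ:sub}
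\[\beta(M_m,\phi)\le mn-2^k+\dim E+1.\]
For large $k$ this is less than $mn=x_{M_m}(\phi)$.
\end{proof}

\subsection{Closed graph manifolds}

\begin{proof}[Proof of Proposition~\ref{prop:main} in the remaining case]
We pass to a cover as in (F5). It is not a torus bundle, for then $\pi_1(N)$ would be polycyclic and $\phi$ would be fibered by (F3). So $N$ is a union of circle bundles $V_i\to\Sigma_i$, glued along incompressible tori, and each $\Sigma_i$ has genus at least two. Let $a_i$ be the value of $\phi$ on a circle fiber of $V_i$.

We represent $\phi$ by a smooth map $g\colon N\to\R/\Z$ which is affine of degree $a_i$ on each circle fiber of $V_i$. To do so, arrange that on a collar of each torus the two circle actions are by translations, and that $g$ is affine and independent of the collar coordinate. On a fiber of $V_i$ the map $g$ has the form $z\mapsto a_iz+h(z)$ with $h$ real-valued and periodic. Replace $h$ by its mean value. This changes $g$ by a homotopy which is constant on the collars.

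Let $V$ be the union of the pieces with $a_i\ne0$. Then $g$ restricts to a fibration of $V$. A regular level set $S$ of $g$ consists of a fiber $F=S\cap V$, together with annuli and tori in the other pieces. Moreover $F\cap V_i$ covers $\Sigma_i$ when $a_i\neq 0$. So $S$ contains no sphere, and $x_N(\phi)\le-\chi(S)=-\chi(F)$.

To prove (A), let $F'$ be the preimage of $F$ in a finite cover $M$. The preimage of $V$ in $M_\phi$ is a $t$-invariant copy of $F'\times\R$. Its first homology therefore maps into the torsion submodule of $H_1(M_\phi)$. By the Mayer--Vietoris sequence, the kernel of this map comes from $H_1(\partial F'\times\R)$. Thus
\[\tau(M,\phi)\ge b_1(F')-b_1(\partial F')\ge[M:N]\,x_N(\phi)-b_0(\partial F').\]
The components of $\partial F$ are essential curves on incompressible tori. By Lemma~\ref{lem:unwrap} we can make $b_0(\partial F')/[M:N]$ arbitrarily small, and (A) follows.

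To prove (B), note that $V\ne N$, because $\phi$ is not fibered. On a piece $V_i$ with $a_i=0$ the class $\phi$ is pulled back from $\Sigma_i$. This surface contains two simple closed curves $\gamma,\delta$ which cross once and on which the class vanishes. (On a one-holed subsurface of genus two, the class is a multiple of the dual of a non-separating curve, and the complement of that curve has genus one.) The torus over $\gamma$ and a loop lifting $\delta$ then cross once, and $\phi$ vanishes on their union. So $N_\phi$ contains infinitely many disjoint copies of this union. Intersection numbers with the tori show that the loops are linearly independent in $H_1(N_\phi)$. Hence $\beta(N,\phi)=\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:detect}}

Suppose that $\phi$ is fibered, and let $F$ be its fiber in a finite cover $M$. Then $M_\phi\cong F\times\R$, so
\[\beta(M,\phi)=\tau(M,\phi)=b_1(F)\ge\chi_-(F)=x_M(\phi).\]
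Together with Proposition~\ref{prop:main}(B) this proves (2). It also shows that (A) holds for fibered classes, hence for all non-zero integral classes. Applying (A) to a finite cover $M$ and using (F2), we get
\[\sup_{M'}\frac{\tau(M',\phi)}{[M':N]}\ge\frac{x_M(\phi)}{[M:N]}=x_N(\phi).\]
By Proposition~\ref{prop:upper} the infimum of the left side over all $M$ is at most $x_N(\phi)$. This proves (1).\qed

\section{The profinite completion and infinite cyclic covers}\label{section:mainthm}

\subsection{Corresponding classes}

\begin{proposition}\label{prop:profinite}
Let $N_1$ and $N_2$ be aspherical 3-manifolds. Suppose that the non-zero classes $\phi_i\in H^1(N_i;\Z)$ correspond under an isomorphism $\what{\pi_1(N_1)}\to\what{\pi_1(N_2)}$. Then $x_{N_1}(\phi_1)=x_{N_2}(\phi_2)$, and $\phi_1$ is fibered if and only if $\phi_2$ is.
\end{proposition}

\begin{proof}
Let $\phi$ be a primitive class on a 3-manifold $N$, and write $H_1(N_\phi)\cong\F[t^{\pm1}]^r\oplus T$. By \eqref{equ:wang}, the $n$-fold cyclic cover $N_\phi/\langle t^n\rangle$ has first Betti number
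\[ b(n)=1+rn+\dim T/(t^n-1)T.\]
Since $t$ has finite order on $T$, we obtain
\[ r=\lim_{n\to\infty}b(n)/n,\qquad\tau(N,\phi)=\max_n\,\big(b(n)-rn-1\big).\]
Also $\beta=\tau$ if $r=0$, and $\beta=\infty$ otherwise. Matched subgroups have the same $b_1$, so Lemma~\ref{lem:correspond} shows that corresponding classes have the same $\beta$ and the same $\tau$.

This applies to the pull-backs of $\phi_1$ and $\phi_2$ to every pair of matched finite covers. The matching preserves degrees and the relation of one cover lying over another. Hence Theorem~\ref{thm:detect}(1) gives $x_{N_1}(\phi_1)=x_{N_2}(\phi_2)$, and the same equality holds in all matched covers. The statement on fiberedness now follows from Theorem~\ref{thm:detect}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}

Let $f$ be regular. For every non-zero $\phi\in H^1(N_2;\Z)$, the classes $f^*\phi$ and $\phi$ correspond under $f$, with $\mu=1$. So Proposition~\ref{prop:profinite} proves the theorem for non-zero integral classes, and the zero class is never fibered. By homogeneity and continuity, $f^*$ preserves the Thurston norm of all real classes.

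If the norms do not vanish identically, then $f^*$ maps the cones of (F1) for $N_2$ bijectively to those for $N_1$. Each cone contains an integral class, so fibered cones correspond to fibered cones. If the norms vanish identically, then by (F1) any one non-zero integral class decides whether all non-zero classes are fibered or none is. In both cases $\phi$ is fibered exactly when $f^*\phi$ is.\qed

\begin{remark}
If $H^1(N_i;\Z)\cong\Z$, then generators correspond under every isomorphism of the completions, regular or not. Proposition~\ref{prop:profinite} therefore also gives \cite[Theorem~1.2]{BF15}: the profinite completion of a knot group determines the genus of the knot and whether it is fibered.
\end{remark}

\begin{thebibliography}{AFW15}
\bibitem[Ag08]{Ag08} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008), 269--284.
\bibitem[Ag13]{Ag13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.
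\bibitem[AFW15]{AFW15} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, 2015.
\bibitem[BF15]{BF15} M. Boileau and S. Friedl, \emph{The profinite completion of 3-manifold groups, fiberedness and the Thurston norm}, arXiv:1505.07799.
\bibitem[DW12]{DW12} P. Derbez and S. Wang, \emph{Graph manifolds have virtually positive Seifert volume}, J. Lond. Math. Soc. 86 (2012), arXiv:0909.3489.
\bibitem[EN85]{EN85} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, 1985.
\bibitem[FK06]{FK06} S. Friedl and T. Kim, \emph{The Thurston norm, fibered manifolds and twisted Alexander polynomials}, Topology 45 (2006), 929--953.
\bibitem[FN15]{FN15} S. Friedl and M. Nagel, \emph{Twisted Reidemeister torsion and the Thurston norm: graph manifolds and finite representations}, Illinois J. Math. 59 (2015), arXiv:1503.07251.
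\bibitem[FV11]{FV11} S. Friedl and S. Vidussi, \emph{Twisted Alexander polynomials detect fibered 3-manifolds}, Ann. of Math. 173 (2011), 1587--1643.
\bibitem[FV13]{FV13} S. Friedl and S. Vidussi, \emph{A vanishing theorem for twisted Alexander polynomials with applications to symplectic 4-manifolds}, J. Eur. Math. Soc. 15 (2013), 2027--2041.
\bibitem[FV15]{FV15} S. Friedl and S. Vidussi, \emph{The Thurston norm and twisted Alexander polynomials}, J. Reine Angew. Math. 707 (2015), 87--102.
\bibitem[Ga83]{Ga83} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. 18 (1983), 445--503.
\bibitem[Ha26]{Ha26} L. Hanany, \emph{Regularity of profinite isomorphisms of hyperbolic 3-manifolds}, arXiv:2607.04530.
\bibitem[He87]{He87} J. Hempel, \emph{Residual finiteness for 3-manifolds}, in: Combinatorial group theory and topology, Ann. of Math. Stud. 111 (1987), 379--396.
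\bibitem[HK22]{HK22} S. Hughes and D. Kielak, \emph{Profinite rigidity of fibring}, arXiv:2206.11347.
\bibitem[JZ20]{JZ20} A. Jaikin-Zapirain, \emph{Recognition of being fibered for compact 3-manifolds}, Geom. Topol. 24 (2020), 409--420.
\bibitem[KL98]{KL98} M. Kapovich and B. Leeb, \emph{3-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998), 841--852.
\bibitem[Li23]{Li23} Y. Liu, \emph{Finite-volume hyperbolic 3-manifolds are almost determined by finite quotient groups}, Invent. Math. 231 (2023), 741--804.
\bibitem[Mc02]{Mc02} C. McMullen, \emph{The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 153--171.
\bibitem[Mi68]{Mi68} J. Milnor, \emph{Infinite cyclic coverings}, in: Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt (1968), 115--133.
\bibitem[Na16]{Na16} M. Nagel, \emph{Minimal genus in circle bundles over 3-manifolds}, J. Topol. 9 (2016), arXiv:1410.4018.
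\bibitem[NS07]{NS07} N. Nikolov and D. Segal, \emph{On finitely generated profinite groups I}, Ann. of Math. 165 (2007), 171--238.
\bibitem[PW14]{PW14} P. Przytycki and D. Wise, \emph{Graph manifolds with boundary are virtually special}, J. Topol. 7 (2014), 419--435.
\bibitem[PW18]{PW18} P. Przytycki and D. Wise, \emph{Mixed 3-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018), 319--347.
\bibitem[RZ10]{RZ10} L. Ribes and P. Zalesskii, \emph{Profinite groups}, second edition, Springer, 2010.
\bibitem[St62]{St62} J. Stallings, \emph{On fibering certain 3-manifolds}, in: Topology of 3-manifolds and related topics, Prentice-Hall (1962), 95--100.
\bibitem[Th86]{Th86} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.
\bibitem[Ti70]{Ti70} D. Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology 9 (1970), 153--154.
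\bibitem[Tu02]{Tu02} V. Turaev, \emph{A homological estimate for the Thurston norm}, arXiv:math/0207267.
\bibitem[Wi21]{Wi21} D. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, 2021.
\bibitem[Xu26]{Xu26} X. Xu, \emph{Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb{C})$}, arXiv:2608.07350.
\end{thebibliography}

\end{document}
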